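\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Dis}{\mathcal{D}}
\newcommand{\Hip}{\mathcal{H}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}
\title[ANR-property of hyperspaces: a short proof]
{A short proof of the characterization of hyperspaces that are
absolute neighborhood retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the Banakh--Voytsitskyy
characterization of metric spaces $X$ whose hyperspace $2^X$ of
non-empty closed sets, with the Hausdorff metric, is an absolute
[neighborhood] retract. The retraction is given by an explicit
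formula and turns out to be uniformly continuous.
\end{abstract}

\maketitle

By a classical theorem of Wojdys\l awski \cite{Wo}, Peano continua
are exactly the compact metric spaces whose hyperspaces are
absolute retracts. For non-compact spaces the first results were
sufficient conditions. C.~Costantini and W.~Kubi\'s \cite{CK}
showed that the closed bounded subsets of an almost convex metric
space form an absolute retract. M.~Kurihara, K.~Sakai and
M.~Yaguchi \cite{KSY} obtained the ANR-property of $2^X$ from a
weaker hypothesis, namely that close points of $X$ be joined by
small fine chains of controlled length. T.~Banakh and
R.~Voytsitskyy \cite{BV} then proved that this hypothesis is also
necessary, and that it is equivalent to a long list of other
properties of $X$ and $2^X$.

In this paper we give a simpler proof of the main theorem of
\cite{BV}, with all its thirteen conditions. The only result on
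retracts or embeddings that we quote is the Arens--Eells Theorem
\cite{AE}: every metric space is isometric to a closed subset of a
normed space. Even this is needed only for routine implications.

Let us fix the terminology, which is that of \cite{BV}. For a
non-empty metric space $(X,d)$, the set $2^X$ of its non-empty
closed subsets carries the metric $\min\{1,d_H\}$, where
$$d_H(A,A')=\max\{\sup_{a\in A}d(a,A'),\sup_{a'\in A'}d(a',A)\}.$$
We write $B(A,\e)=\{x:d(x,A)<\e\}$ and $B(a,\e)=B(\{a\},\e)$. A set
is {\em $\e$-separated} if its distinct points are at distance
$\ge\e$, and {\em uniformly discrete} if it is $\e$-separated for
some $\e>0$. The discrete members of $2^X$ form the subspace
$\Dis(X)$. Those members of $\Dis(X)$ that are at most countable
and are either totally bounded or uniformly discrete form the
subspace $\Dis_0(X)$. The space $X$ is {\em uniformly locally
compact} if all closed balls of some fixed positive radius are
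compact. Such a space is complete.

The first group of properties concerns chains. An {\em
$\eta$-chain of length $l$ linking $x$ and $y$} is a sequence
$x=x_0,\dots,x_l=y$ with all $d(x_{i-1},x_i)<\eta$. Two points
belong to the same {\em chain component} if they are linked by an
$\eta$-chain for every $\eta>0$. A metric space $X$ is called
\begin{itemize}
\item {\em chain connected im kleinen} if for some $\e>0$ any two
points at distance $<\e$ belong to the same chain component;
\item {\em chain equi-connected} if for each $\eta>0$ there is $l$
such that every two points are linked by an $\eta$-chain of length
$\le l$;
\item {\em locally chain connected at $X_0\subset X$} if for each
$a\in X_0$ and $\e>0$ there is $\delta>0$ such that every
$x\in X_0\cap B(a,\delta)$ is linked to $a$, for every $\eta>0$, by
an $\eta$-chain in $X$ of diameter $<\e$ (for $X_0=X$ we omit ``at
$X_0$'');
\item {\em uniformly locally chain equi-connected} [briefly
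(ulcec)] if for each $\e>0$ there is $\delta>0$ with the following
property: for each $\eta>0$ there is $l$ such that every two points
at distance $<\delta$ are linked by an $\eta$-chain of diameter
$<\e$ and length $\le l$.
\end{itemize}

The second group involves {\em continuity moduli}, that is,
non-decreasing functions $\w:(0,\infty)\to(0,\infty)$ with
$\lim_{t\to+0}\w(t)=0$. We always put $\w(0)=0$. For a map $f$
between metric spaces, $\w_f\le\w$ means that points at distance
$\le t$ have images at distance $\le\w(t)$. A metric $d$ is {\em
$\w$-convex} on a set $C$ if for all $x,y\in C$ and $s,t>0$ with
$d(x,y)<\w(s+t)$ some $z\in C$ satisfies $d(x,z)<\w(s)$ and
$d(z,y)<\w(t)$. The space $X$ is called
\begin{itemize}
\item {\em uniformly locally path equi-connected} [briefly (ulpec)]
if there are $\e_0>0$ and a continuity modulus $\w$ such that
whenever $d(x,y)<\e_0$ there is $f:[0,d(x,y)]\to X$ with $f(0)=x$,
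$f(d(x,y))=y$ and $\w_f\le\w$;
\item {\em uniformly locally trace equi-connected} [briefly
(ultec)] if the same holds with $[0,d(x,y)]$ replaced by any
prescribed countable dense subset $Q$ of this interval containing
both ends (such a map $f:Q\to X$ is a {\em trace});
\item {\em weakly convexifiable} [briefly (wcx)] if it is chain
connected im kleinen and there is a concave continuity modulus
$\alpha$ such that, for every concave continuity modulus
$\w\ge\alpha$, some metric uniformly equivalent to $d$ is
$\w$-convex on each chain component.
\end{itemize}

The third group consists of retraction properties. A metric space
$Y$ is called
\begin{itemize}
\item an {\em ANR} if, in every metric space $M$ containing $Y$ as
a closed metric subspace, there is a retraction $r$ of a
neighborhood of $Y$ onto $Y$;
\item a {\em uniform ANR} \cite{Mi} if $r$ can always be chosen to
be defined on some $B(Y,\e_0)$ and uniformly continuous at $Y$: for
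each $\e>0$ there is $\delta>0$ such that $r(B(y,\delta))\subset
B(y,\e)$ for all $y\in Y$;
\item an {\em absolute neighborhood uniform retract} [briefly ANUR]
if $r$ can always be chosen to be defined and uniformly continuous
on some $B(Y,\e_0)$.
\end{itemize}
Requiring $r$ to be defined on all of $M$ gives, respectively, the
notions of an {\em absolute retract}, a {\em uniform absolute
retract} and an {\em absolute uniform retract}. The usual
requirement that $Y$ be closed in $M$ is left implicit in
\cite{BV}.

We can now state the result to be proved, \cite[Theorem~1]{BV}.

\begin{theorem}[Banakh--Voytsitskyy]\label{t1}
Conditions \textup{(1)--(9)} below are equivalent for every metric
space $X$.
\begin{enumerate}
\item[(1)] $2^X$ is an ANR;
\item[(2)] $2^X$ is locally connected;
\item[(3)] $2^X$ is a uniform ANR;
\item[(4)] $2^X$ is \textup{(ulpec)};
\item[(5)] $2^X$ is locally chain connected;
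\item[(6)] $2^X$ is locally chain connected at $\Dis_0(X)$;
\item[(7)] $X$ is \textup{(ulcec)};
\item[(8)] $X$ is \textup{(ultec)};
\item[(9)] $X$ is \textup{(wcx)}.
\end{enumerate}
For complete $X$ one may add to this list
\begin{enumerate}
\item[(10)] $X$ is \textup{(ulpec)}.
\end{enumerate}
For uniformly locally compact $X$ one may add \textup{(10)} and
\begin{enumerate}
\item[(11)] every $\Hip$ with $\Dis(X)\subset\Hip\subset2^X$ is a
uniform ANR.
\end{enumerate}
For chain equi-connected $X$ one may add
\begin{enumerate}
\item[(12)] $2^X$ is an absolute retract;
\item[(13)] $2^X$ is a uniform absolute retract.
\end{enumerate}
\end{theorem}

Our retraction is uniformly continuous. Hence the same proof
answers Problem~1 of \cite{BV} for the hyperspace $2^X$.

\begin{theorem}\label{t2}
The hyperspace $2^X$ is an ANUR if and only if $X$ is
\textup{(ulcec)}. It is an absolute uniform retract if and only if
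$X$ is \textup{(ulcec)} and chain equi-connected.
\end{theorem}

The proof is simpler than the original one in three places.

First, the implication $(7)\Rightarrow(3)$ is due to \cite{KSY}. In
\cite{BV} it rests, together with (11) and (13), on the theorem of
\cite{KSY} characterizing uniform ANR's among Lawson metric
semilattices, and (11) also needs a theorem of K.~Sakai \cite{Sa}
on dense uniform ANR's. In Section~\ref{s2} one formula gives all
three conditions. It uses McShane's extension of Lipschitz
functions \cite{Mc}. It also borrows from J.~Isbell
\cite[Lemma~3.2]{Is} the idea of merging all the sets that are
almost nearest to a given point; see \cite{Ko} for a recent
account. Isbell deals with convex sets and gets continuity by
averaging. We get it by letting points move along traces.

Second, the implication $(6)\Rightarrow(7)$ is proved in
\cite[\S4]{BV} with two applications of the Ramsey Theorem and four
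cases, each with its own construction of chains. In
Section~\ref{s3} we keep from that proof the kinds of test sets and
the passage from chains of sets to chains of points. But we choose
the test set first, and then one argument serves all cases, without
the Ramsey Theorem.

Third, in Section~\ref{s1} the long verification of $\w$-convexity
is replaced by a short induction. The constructions of that section
(traces by repeated subdivision, and a metric defined as an infimum
over sequences of traces), as well as the two easy converse
implications, are taken from \cite[\S1]{BV} in a streamlined form.

\medskip
{\em From now on we assume that $d\le1$}, so that the metric of
$2^X$ is $d_H$. This costs nothing. Indeed, $\min\{1,d_H\}$ is the
Hausdorff metric of $\min\{1,d\}$. The properties (ulpec) and
(ultec) involve only distances $<1$ once $\e_0<1$ and $\w(\e_0)<1$.
All the other notions concerning $X$ depend only on its uniformity.

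\section{Traces and convexification}\label{s1}

In this section we prove that (7), (8) and (9) are equivalent. The
following lemma is also the basis of the next section.

\begin{lemma}\label{l1}
If $X$ is \textup{(ulcec)}, then there are $R\in(0,\infty]$, a
concave continuity modulus $\alpha(t)\ge t$ and, for all $x,y$ with
$d(x,y)<R$, maps $f_{xy}:\IQ\to X$ such that
$$\w_{f_{xy}}\le\alpha,\qquad f_{xy}(q)=x\ \text{ for }q\le0,
\qquad f_{xy}(q)=y\ \text{ for }q\ge\tfrac12d(x,y).$$
If $X$ is also chain equi-connected, one can take $R=\infty$.
\end{lemma}

\begin{proof}
Choose $R=\delta_0>\delta_1>\dots\to0$ so that for all $n\ge0$ and
$\eta>0$ the pairs of points at distance $<\delta_n$ are linked by
$\eta$-chains of diameter $\le2^{-n}$ and bounded length. Since
$d\le1$, in the chain equi-connected case we may take
$\delta_0=\infty$. A chain can be lengthened by repeating a point.
So we can choose integers $N_n>2/\delta_{n+1}$, with $N_{n+1}$
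divisible by $(n+1)N_n$, such that
\begin{itemize}
\item[$(*)$] any two points at distance $<\delta_n$ are linked by a
$\delta_{n+1}$-chain of diameter $\le2^{-n}$ and length exactly
$N_{n+1}/N_n$.
\end{itemize}
The grids $G_n=\frac1{N_n}\IZ$ increase, and their union is $\IQ$.
The function
$$\alpha(t)=5\inf_{n\ge0}(2^{-n}+N_nt)$$
is a concave continuity modulus with $\alpha(t)\ge t$.

Let $f_{xx}$ be constant. If $\delta_{k+1}\le d(x,y)<\delta_k$,
define $f=f_{xy}$ on $G_k$ by $f(q)=x$ for $q\le0$ and $f(q)=y$ for
$q>0$. Suppose that $f$ is defined on $G_n$ and maps neighbors to
points at distance $<\delta_n$. Extend it to $G_{n+1}$ by inserting
a chain from $(*)$ between every two neighboring values, using the
constant chain if these values coincide. The resulting map
$f:\IQ\to X$ equals $x$ for $q\le0$ and $y$ for $q\ge1/N_k$, and
$1/N_k<\frac12d(x,y)$.

For $q\in\IQ$ let $q_n=\max\{g\in G_n:g\le q\}$. If $n\ge k$, then
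$d(f(q_n),f(q_{n+1}))\le2^{-n}$, and hence
$d(f(q_n),f(q))\le2^{1-n}$. If moreover $|p-q|\le1/N_n$, then $p_n$
and $q_n$ are equal or neighbors, so that
$d(f(p),f(q))\le5\cdot2^{-n}$. For $n<k$ this inequality holds for
all $p,q$, because $f(p_k),f(q_k)\in\{x,y\}$ and $d(x,y)\le2^{-k}$.
Finally, if $|p-q|>1/N_n$, then $d(f(p),f(q))\le1<N_n|p-q|$. Thus
$\w_f\le\alpha$.
\end{proof}

If $X$ is complete, each $f_{xy}$ extends to a path $\bar
f_{xy}:\IR\to X$, which still satisfies $\w_{\bar f_{xy}}\le\alpha$
because $\alpha$ is continuous.

\begin{lemma}\label{l2}
The properties \textup{(ulcec)} and \textup{(ultec)} are
equivalent. For complete $X$ they are equivalent to
\textup{(ulpec)}.
\end{lemma}

\begin{proof}
Let $X$ be (ulcec), let $0<D=d(x,y)<R$, and let $Q\supset\{0,D\}$
be a countable subset of $[0,D]$. We construct $\varphi:Q\to\IQ$
with $|\varphi(p)-\varphi(q)|<|p-q|$ for $p\ne q$. Put
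$\varphi(0)=0$, let $\varphi(D)$ be a rational in $[D/2,D)$, and
treat the other points $q\in Q$ one at a time. The finitely many
open intervals with centers $\varphi(p)$ and radii $|p-q|$, where
$p$ has already been treated, meet pairwise. So they have a common
rational point, which we take as $\varphi(q)$. Now
$f_{xy}\circ\varphi$ is a trace from $x$ to $y$ with modulus
$\le\alpha$, and $X$ is (ultec).

Conversely, let $X$ be (ultec) with data $\e_0,\w$. Given $\e$,
take $\delta<\e_0$ with $\w(\delta)<\e$. Given $\eta$, take $l$
with $\w(\delta/l)<\eta$. If $D=d(x,y)<\delta$ and $f$ is a trace
from $x$ to $y$ on the rational multiples of $D$ in $[0,D]$, then
$(f(iD/l))_{i=0}^l$ is an $\eta$-chain of diameter $<\e$.

Lastly, (ulpec) implies (ultec) by restriction, and for complete
$X$ the paths $\bar f_{xy}$ show that (ulcec) implies (ulpec).
\end{proof}

\begin{lemma}\label{l3}
The properties \textup{(ulcec)} and \textup{(wcx)} are equivalent.
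\end{lemma}

\begin{proof}
Let $X$ be (ulcec), take $R$ and $\alpha$ from Lemma~\ref{l1}, and
let $\w\ge\alpha$ be a concave continuity modulus. Being concave
and unbounded, $\w$ is a subadditive increasing homeomorphism of
$[0,\infty)$.

A {\em step} from $x$ to $y$ of rational duration $u>0$ is a map
$f:\IQ\cap[0,u]\to X$ with $f(0)=x$, $f(u)=y$ and $\w_f\le\alpha$.
Its {\em cost} is $\w(u)$. Let $p(x,y)\in[0,\infty]$ be the infimum
of the total costs of finite sequences of consecutive steps leading
from $x$ to $y$. Then $p$ is symmetric and satisfies the triangle
inequality. Moreover, $d\le p$, and by Lemma~\ref{l1} we have
$p(x,y)\le\w(d(x,y))$ when $d(x,y)<R$. Since every step contains
arbitrarily fine chains linking its ends, it follows that
$p(x,y)<\infty$ exactly when $x$ and $y$ lie in the same chain
component. In particular, $X$ is chain connected im kleinen.

Choose a base point in each chain component, and let $b_x$ be the
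one in the component of $x$. Put $\varrho(x,y)=p(x,y)$ if
$b_x=b_y$, and $\varrho(x,y)=p(x,b_x)+1+p(b_y,y)$ otherwise. By the
above inequalities, $\varrho$ is a metric uniformly equivalent to
$d$. Its $\w$-convexity on chain components follows from this
claim:

{\em if $s,t>0$ and steps of durations $u_1,\dots,u_m$ lead from
$x$ to $y$, with $\sum_i\w(u_i)<\w(s+t)$, then some $z$ satisfies
$p(x,z)<\w(s)$ and $p(z,y)<\w(t)$.}

We use induction on $m$. If $m=1$, then $u_1<s+t$, and we cut the
step at a rational time $q\in(0,u_1)$ with $q<s$ and $u_1-q<t$. If
$m\ge2$, then $\w(u_1)+\w(u_m)<\w(s)+\w(t)$, so by symmetry we may
assume that $\w(u_1)<\w(s)$. Define $s'\in(0,s)$ by
$\w(s')=\w(s)-\w(u_1)$. Concavity gives
$$\w(s+t)-\w(s'+t)\le\w(s)-\w(s')=\w(u_1),$$
whence $\sum_{i\ge2}\w(u_i)<\w(s'+t)$. The inductive hypothesis,
applied to the last $m-1$ steps and to $s',t$, yields $z$ with
$p(z,y)<\w(t)$ and $p(x,z)<\w(u_1)+\w(s')=\w(s)$.

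Conversely, let $X$ be (wcx), and let $\varrho$ be a uniformly
equivalent metric that is $\w$-convex on chain components for some
$\w$. It suffices to check (ulcec) for $\varrho$. Given $\e$, take
$a>0$ such that $2\w(a)<\e$ and points at $\varrho$-distance
$<\delta=\w(a)$ lie in the same component. Given $\eta$, take $l$
with $\w(a/l)<\eta$. If $\varrho(x_0,y)<\delta$, then
$\w$-convexity successively gives $x_1,\dots,x_{l-1}$ with
$\varrho(x_{i-1},x_i)<\w(a/l)$ and $\varrho(x_i,y)<\w(a-ia/l)$.
Then $x_0,\dots,x_{l-1},y$ is an $\eta$-chain of diameter $<\e$.
\end{proof}

\section{Uniformly continuous retractions onto
hyperspaces}\label{s2}

This section proves that (7) implies all the retraction properties
in Theorems~\ref{t1} and~\ref{t2}.

\begin{proposition}\label{p1}
Let $X$ be \textup{(ulcec)}. Then
\begin{enumerate}
\item[(a)] $2^X$ is an ANUR;
\item[(b)] if $X$ is chain equi-connected, $2^X$ is an absolute
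uniform retract;
\item[(c)] if $X$ is uniformly locally compact, every $\Hip$ with
$\Dis(X)\subset\Hip\subset2^X$ is an ANUR.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $R$, $\alpha$ and $f_{xy}$ from Lemma~\ref{l1}, with
$R=\infty$ in case (b). Below, a {\em pair} always means a pair
$(x,y)\in X\times X$ with $d(x,y)<R$. We need paths
$\Gamma_{xy}:[0,\infty)\to2^X$, one for each pair, such that
\begin{equation}\tag{A}\label{A}
\Gamma_{xy}(0)=\{x\},\qquad y\in\Gamma_{xy}(t)\ \text{ for }t\ge
d(x,y),\qquad\w_{\Gamma_{xy}}\le\alpha.
\end{equation}
We also need a function $\sigma:X\to[0,\infty]$ whose level sets
$X_t=\{x:\sigma(x)\ge t\}$ satisfy
\begin{equation}\tag{B}\label{B}
B(X_t,t/3)=X\quad\text{for }0<t<R.
\end{equation}

In cases (a) and (b) put $\Hip=2^X$,
$\Gamma_{xy}(t)=\cl\,f_{xy}(\IQ\cap[0,t])$ and
$\sigma\equiv\infty$. (So in these cases every term containing
$\sigma$ may be ignored.)

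In case (c) the space $X$ is complete, and we put
$\Gamma_{xy}(t)=\{\bar f_{xy}(t)\}$. Decrease $R$ so that $R<1$ and
all closed balls of radius $2R+\alpha(R)$ are compact. Choose
$D_0\subset D_1\subset\cdots$, where $D_n$ is a maximal
$2^{-n}$-separated subset of $X$, and let
$\sigma(x)=\sup\{6\cdot2^{-n}:x\in D_n\}$, with $\sup\emptyset=0$.
For $0<t<R$ we have $X_t=D_n$, where $2^{-n}<t/3\le2^{1-n}$. Thus
\eqref{B} holds and $X_t$ is uniformly discrete.

\smallskip
{\em The formula.} Let $\Hip$ be a closed subspace of a metric
space $(M,\rho)$. For $z\in M$ and $x\in X$ put
$$h(z)=\rho(z,\Hip),\qquad
g_z(x)=\inf_{A\in\Hip}\big(\rho(z,A)+d(x,A)\big).$$
Both are $1$-Lipschitz in $z$. Since $|d(x,A)-d(x,A')|\le
d_H(A,A')$, we have
\begin{equation}\tag{C}\label{C}
|g_z(x)-d(x,A)|\le\rho(z,A)\quad\text{for all }A\in\Hip.
\end{equation}
To each pair assign the $5$-Lipschitz real function
$$w_{xy}(z)=\min\{4h(z)-g_z(x),\ \sigma(x)-2h(z),\
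\sigma(y)-h(z)\},$$
and call the pair {\em active at $z$} if $w_{xy}(z)\ge0$. On
$U=\{z\in M:7h(z)<R\}$ define $r(z)=z$ for $z\in\Hip$, and
$$r(z)=\cl\,\bigcup\big\{\Gamma_{xy}(7w_{xy}(z)):(x,y)\text{ is
active at }z\big\}\quad\text{for }z\notin\Hip.$$
Note that $U=M$ in case (b). The idea is that when a pair ceases to
be active, its contribution has shrunk to the point $x$, and this
point is supplied by another pair which remains active.

\smallskip
{\em Two estimates.} Fix $z\in U\setminus\Hip$, write $h=h(z)>0$,
and choose $A_z\in\Hip$ with $\rho(z,A_z)<2h$. By \eqref{B}, for
each $a\in A_z$ there is $v\in X_{3h}$ with $d(a,v)<h$. Then
$g_z(v)<3h$, so $w_{vx}(z)\ge h$ for every pair $(v,x)$ with $x\in
X_{2h}$. Taking $x=v$ gives $v\in r(z)$. In particular,
$r(z)\ne\emptyset$ and $A_z\subset B(r(z),h)$.

Now let $(x,y)$ be active at $z$. Then $x\in X_{2h}$, and
$d(x,A_z)<6h$ by \eqref{C}. So one of the points $v$ just described
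has $d(v,x)<7h<R$. By \eqref{A} we conclude that
\begin{equation}\tag{D}\label{D}
\text{some pair $(v,x)$ satisfies }\ w_{vx}(z)\ge h\ \text{ and }\
x\in\Gamma_{vx}(7w_{vx}(z)).
\end{equation}
Also $w_{xy}(z)\le4h$, so $\Gamma_{xy}(7w_{xy}(z))$ lies within
$\alpha(28h)$ of $x$. Therefore
\begin{equation}\tag{E}\label{E}
d_H(r(z),A_z)\le6h(z)+\alpha(28h(z)).
\end{equation}
For $z\in\Hip$ the estimate \eqref{E} holds with $A_z=z$.

\smallskip
{\em Uniform continuity.} Let $z,z'\in U$ and $\tau=\rho(z,z')>0$.
If one of $h(z),h(z')$ is less than $5\tau$, then both are less
than $6\tau$. Hence $d_H(A_z,A_{z'})\le25\tau$, and \eqref{E} gives
$$d_H(r(z),r(z'))\le97\tau+2\alpha(168\tau).$$

Suppose instead that $h(z),h(z')\ge5\tau$, and let $(x,y)$ be
active at $z$. If it is also active at $z'$, then
$\Gamma_{xy}(7w_{xy}(z))$ lies within $\alpha(35\tau)$ of $r(z')$.
If not, then $w_{xy}(z)<5\tau$, so this set lies within
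$\alpha(35\tau)$ of $x$. The pair $(v,x)$ from \eqref{D} is active
at both $z$ and $z'$, so $x$ lies within $\alpha(35\tau)$ of
$r(z')$. Exchanging the roles of $z$ and $z'$, we obtain
$$d_H(r(z),r(z'))\le2\alpha(35\tau).$$
Thus $r:U\to2^X$ is uniformly continuous, which proves (a) and (b).

\smallskip
{\em Discreteness.} In case (c) it remains to see that
$r(z)\in\Dis(X)$ for $z\in U\setminus\Hip$. Each pair $(x,y)$
active at $z$ has $x,y\in X_{h(z)}$ and contributes a single point.
This point is within $\alpha(R)$ of $x$, since $\bar f_{xy}$ is
constant after time $R$. If it belongs to a given ball $B(c,R)$,
then $x$ and $y$ lie in the closed ball of radius $2R+\alpha(R)$
about $c$. That ball is compact, so it contains only finitely many
points of $X_{h(z)}$. Hence every $B(c,R)$ meets $r(z)$ in a finite
set.
\end{proof}

\section{From chains in the hyperspace to chains in the
space}\label{s3}

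Here we prove the implication $(6)\Rightarrow(7)$. We use the
following immediate consequence of the definition of $d_H$:
\begin{itemize}
\item[$(**)$] if $Z_0,\dots,Z_l$ is an $\eta$-chain in $2^X$, then
every $z_0\in Z_0$ begins an $\eta$-chain $z_0,\dots,z_l$ in $X$
with $z_i\in Z_i$.
\end{itemize}
The first lemma selects the element of $\Dis_0(X)$ at which (6)
will be applied.

\begin{lemma}\label{l4}
For any points $x_{n,k}\in X$, $n,k\in\IN$, and any $\e>0$ there is
$A\in\Dis_0(X)$ such that
\begin{enumerate}
\item[(i)] $A$ is uniformly discrete, or is totally bounded and of
diameter $<\e/2$;
\item[(ii)] for every $\delta>0$ there are arbitrarily large $n$
for which the set $\{k:x_{n,k}\in B(A,\delta)\}$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that for every $j\in\IN$ there are $n_j\ge j$ and
$a_j\in X$ such that $x_{n_j,k}\in B(a_j,1/j)$ for infinitely many
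$k$. The sequence $(a_j)$ has a subsequence which is Cauchy or
whose terms form a uniformly discrete set. In the Cauchy case we
may assume that it has diameter $<\e/2$. If this subsequence
converges to a point $a\in X$, let $A=\{a\}$. Otherwise let $A$ be
the set of its terms, which has no accumulation points. Then
$A\in\Dis_0(X)$ satisfies (i). Along the subsequence
$d(a_j,A)\to0$, which gives (ii).

In the opposite case there is $j$ such that, for each $n\ge j$,
every ball of radius $1/j$ contains $x_{n,k}$ for only finitely
many $k$. Run through the integers $n\ge j$, visiting each of them
infinitely often. At each visit to $n$ pick a point $x_{n,k}$ at
distance $\ge1/j$ from the finitely many points picked before. The
picked points form the required set $A$.
\end{proof}

\begin{lemma}\label{l5}
If $2^X$ is locally chain connected at $\Dis_0(X)$, then $X$ is
\textup{(ulcec)}.
\end{lemma}

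\begin{proof}
Otherwise there are $\e>0$, numbers $\eta_n>0$ and points
$x_{n,k},y_{n,k}$ with $d(x_{n,k},y_{n,k})<1/n$ that are not linked
by any $\eta_n$-chain of diameter $<\e$ and length $\le k$. Take
$A$ from Lemma~\ref{l4}. Choose a positive $\theta<\e/4$, so small
that $A$ is $3\theta$-separated if it is uniformly discrete, and
put $V=B(A,\theta)$. By hypothesis there is a positive
$\delta<\theta$ such that every $Z\in\Dis_0(X)$ with
$d_H(Z,A)\le\delta$ is linked to $A$, for every $\eta>0$, by an
$\eta$-chain in $2^X$ of diameter $<\theta$. All members of such a
chain are subsets of $V$. Let $F$ be a maximal $\delta$-separated
subset of $A$.

We observe that
\begin{itemize}
\item every $\theta$-chain in $V$ has diameter $<\e$;
\item only finitely many pairs of distinct points of $F$ are linked
by $\theta$-chains in $V$.
\end{itemize}
Indeed, if $A$ is $3\theta$-separated, then a $\theta$-chain in $V$
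stays in one ball $B(a,\theta)$ with $a\in A$. Otherwise $V$ has
diameter $<\e$ and $F$ is finite. By the second observation there
is a positive $\gamma<\delta/2$ such that any two points of $F$
linked by a $\gamma$-chain in $V$ are linked by an $\eta$-chain in
$V$ for every $\eta>0$. For the same reason the latter chains can
be chosen of length at most some $m(\eta)$ independent of the two
points.

By (ii) there is $n>1/\gamma$ such that $K=\{k:x_{n,k}\in
B(A,\delta/2)\}$ is infinite. Put $\eta=\min\{\eta_n,\gamma\}$, and
enlarge $F$ to a maximal $\eta$-separated subset $Z$ of the
countable set
$$F\cup\{x_{n,k},y_{n,k}:k\in K\}\subset B(A,\delta).$$
Both $Z$ and $F$ belong to $\Dis_0(X)$ and are at Hausdorff
distance $\le\delta$ from $A$. Passing through $A$, we link $Z$ to
$F$ by an $\eta$-chain of subsets of $V$, of some length $l$.

Let $k\in K$. By the maximality of $Z$ and by $(**)$, the points
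$x_{n,k}$ and $y_{n,k}$ are linked to some points $a,b\in F$,
respectively, by $\eta$-chains in $V$ of length $l+1$. Since
$d(x_{n,k},y_{n,k})<\gamma$, the points $a$ and $b$ are linked by a
$\gamma$-chain in $V$, and hence by an $\eta$-chain in $V$ of
length $\le m(\eta)$. So $x_{n,k}$ and $y_{n,k}$ are linked by an
$\eta$-chain in $V$ of length $\le2l+2+m(\eta)$, and this chain has
diameter $<\e$. For large $k\in K$ this is a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{t1} and \ref{t2}}

Denote by (0) the condition ``$2^X$ is an ANUR''. Using the
Arens--Eells Theorem, regard $2^X$ as a closed subset of a normed
space. We check that
$$(7)\Rightarrow(0)\Rightarrow(3)\Rightarrow(1)\Rightarrow(2)
\Rightarrow(5)\Rightarrow(6)\Rightarrow(7)
\quad\text{and}\quad(0)\Rightarrow(4)\Rightarrow(2).$$
The implication $(7)\Rightarrow(0)$ is Proposition~\ref{p1}(a), and
$(6)\Rightarrow(7)$ is Lemma~\ref{l5}. The implications
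$(0)\Rightarrow(3)\Rightarrow(1)$ and $(5)\Rightarrow(6)$ hold by
definition. A retract of an open subset of a normed space is
locally connected, which gives $(1)\Rightarrow(2)$. Any two points
of a connected set are linked in it by arbitrarily fine chains,
which gives $(2)\Rightarrow(5)$. For $(0)\Rightarrow(4)$, join two
close elements of $2^X$ by a unit speed segment in the normed space
and apply the uniformly continuous retraction. For
$(4)\Rightarrow(2)$, note that the paths from $A\in2^X$ to the
elements at distance $<\delta<\e_0$ from $A$ sweep out a connected
neighborhood of $A$ lying within $\w(\delta)$ of $A$.

Thus (0)--(7) are equivalent. Lemmas~\ref{l2} and \ref{l3} add (8)
and (9), as well as (10) for complete $X$. If $X$ is uniformly
locally compact, then it is complete, $(7)\Rightarrow(11)$ by
Proposition~\ref{p1}(c), and $(11)\Rightarrow(3)$ by taking
$\Hip=2^X$. If $X$ is chain equi-connected, then
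$(7)\Rightarrow(13)$ by Proposition~\ref{p1}(b), while
$(13)\Rightarrow(12)\Rightarrow(1)$ by definition. This proves
Theorem~\ref{t1}.

The first assertion of Theorem~\ref{t2} is the equivalence
$(0)\Leftrightarrow(7)$, and the ``if'' part of the second is
Proposition~\ref{p1}(b). Conversely, let $2^X$ be an absolute
uniform retract. Then (0) holds, so $X$ is (ulcec). Moreover, $2^X$
is connected, being a retract of a normed space. Hence for every
$\eta>0$ its elements $X$ and $\{x_0\}$, where $x_0\in X$ is fixed,
are linked by an $\eta$-chain, of some length $l$. By $(**)$ any
two points of $X$ are linked through $x_0$ by an $\eta$-chain of
length $2l$. So $X$ is chain equi-connected (this last step is also
in \cite{CK}).\qed

\end{document}
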